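# Epidemics and acquaintances of random walkers on arbitrary graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, on every bounded degree graph and at every positive density, the set infected by the frog model with lifespan $t$ is either infinite or dominates a Bernoulli percolation cluster with parameter $1-e^{-c\sqrt t}$, up to an error that vanishes as $t\to\infty$. The critical lifespan is therefore finite whenever $p_c<1$, which proves the phase transition conjecture of Angel, de la Riva, Hermon and Shi. For finite graphs we bound both the susceptibility of the frog model and the social connectivity time in terms of return probabilities and edge connectivity. This proves Benjamini's polylogarithmic conjecture for frogs with the optimal exponent 2 and the $\log^2 n$ conjecture of Benjamini and Hermon. It also determines both quantities up to constants on every finite vertex-transitive graph.

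## 1. Introduction

Graphs $G=(V,E)$ are simple, undirected and connected, with at least two vertices. We write $d(x)$ for the degree of $x$ and $\Delta$ for the maximal degree. If $G$ is finite, $n=|V|$, $\bar d$ is the average degree and $\kappa$ is the edge connectivity. The matrix $P$ is that of lazy simple random walk, with holding probability $1/2$.

In the **social network model** [BH], independent $\mathrm{Poisson}(d(x)/\bar d)$ numbers of lazy walkers start from the vertices $x$. Two walkers become acquainted when they occupy the same vertex at the same time. The social connectivity time $\mathrm{SC}(G)$ is the first time at which the acquaintance graph is connected.

In the **frog model** with density $\lambda$ and lifespan $t$, every vertex holds an independent $\mathrm{Poisson}(\lambda)$ number of frogs, and one extra frog is planted at a vertex $o$. Each frog has its own $t$-step simple random walk. The infected set $S_t$ is the smallest set that contains $o$ and the range of every frog starting in it. The susceptibility of a finite graph is $\mathrm{Sus}(G)=\min\{t:S_t=V\}$.

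### Previous results

1. Benjamini and Hermon [BH] proved that with high probability $\mathrm{SC}\le C\bar d^{\,6}\log^3n$, and $\mathrm{SC}\le Cd\log^3 n$ for $d$-regular graphs. They conjectured the bounds $C\bar d^{\,2}\log^2n$, $Cd\log^2n$ and $C\log^2n$ for general, regular and vertex-transitive graphs respectively.

2. The order of $\mathrm{Sus}$ is known for complete graphs and regular trees [H], and for tori and regular expanders [BFHM]. Benjamini conjectured a polylogarithmic bound for all bounded degree graphs [H, BFHM, BH], and $C\lambda^{-2}\Delta^2\log^2n$ was suggested in [H, BFHM]. To my knowledge no general polylogarithmic bound was known.

3. For a finite vertex-transitive graph put
$$t_*=\min\Big\{t:\ t\ge \log n\sum_{s=0}^tP^s(o,o)\Big\}.$$
Lower bounds of this form were proved for $\mathrm{SC}$ in [BH] and for $\mathrm{Sus}$ in [H]. Both were conjectured to be sharp.

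4. On infinite graphs, survival of mortal frogs was first proved for $\mathbb Z^d$, $d\ge2$, and regular trees [AMP]. Angel, de la Riva, Hermon and Shi [ADHS] proved that the critical lifespan $t_c(\lambda)$ is finite for all $\lambda>0$ on nonamenable bounded degree graphs and on quasi-transitive graphs of superlinear polynomial growth. They conjectured this for all transitive graphs of superlinear growth. Intermediate growth and amenable exponential growth remained open. Mönch and Klippel [MK] reduced a second conjecture of [ADHS], on the critical curves, to the same statement.

### New results

Fix $\rho>0$. In the *stationary version* of either model, $\mathrm{Poisson}(\rho\, d(x))$ particles start at $x$ and all walks are lazy. The social network model is the case $\rho=1/\bar d$. The ordinary frog model dominates the stationary one with $\rho=\lambda/\Delta$, since discarding frogs and inserting lazy steps can only shrink $S_t$. Define
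$$h_s=\sup_x\frac{P^s(x,x)}{d(x)},\qquad g_t=\sum_{s=0}^th_s,\qquad k(t)=\frac{\rho t}{g_t+1/\kappa}.$$

**Theorem 1.** There are absolute constants $C,c>0$ such that for every finite graph, every $\rho>0$ and every $t\ge4$ with $k=k(t)\ge C\log n$, the stationary models satisfy
$$\mathbb P(\mathrm{SC}>t)\le Ce^{-ck},\qquad \mathbb P(\mathrm{Sus}>t)\le Ce^{-c\sqrt k}.$$

**Corollary 2.** Fix $\lambda>0$. The following hold with probability tending to one as $n\to\infty$.

- **(a)** $\mathrm{SC}\le C\bar d^{\,2}\log^2n$. If $\Delta=o(n/\log n)$, then $\mathrm{Sus}\le C\lambda^{-2}\Delta^2\log^2n$.
- **(b)** If $G$ is $d$-regular, then $\mathrm{Sus}\le C\big(\lambda^{-2}\log^2n+\lambda^{-1}(d/\kappa)\log n\big)$. The same bound with $\lambda=1$ holds for $\mathrm{SC}$.
- **(c)** If $G$ is vertex-transitive, of any degree, then $\mathrm{SC}\asymp t_*$ and $\mathrm{Sus}\asymp t_*$, with constants depending only on $\lambda$. The expectations have the same order.

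In (a) and (b), $C$ is absolute and the bounds on $\mathrm{SC}$ fail with probability at most $C/n$.

The exponent 2 is attained by the cycle [BH, BFHM]. Bound (b) can be smaller than the order $d\log^2(n/d)$ asserted, with a sketch, in [BH, §8] for a ring of cliques. In that graph about $\min(t/d,\sqrt t)$ walkers cross a given connecting edge by time $t$, which agrees with (b).

The main theorem applies to finite and infinite graphs. Let $\mathcal K_o$ be the cluster of $o$ in Bernoulli bond percolation $\mathbb P_p$.

**Theorem 3.** For all $\lambda>0$ and $\Delta<\infty$ there are $c>0$ and $\varepsilon_t\to0$ with the following property. Let $G$ have degrees at most $\Delta$, and let $\mathcal D$ be a family of finite proper subsets of $V$ that is closed under taking subsets. Then
$$\mathbb P(S_t\in\mathcal D)\le \mathbb P_p(\mathcal K_o\in\mathcal D)+\varepsilon_t,\qquad p=1-e^{-c\sqrt t}.$$

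The order $\sqrt t$ cannot be improved, since an edge of $\mathbb Z$ is crossed by no frog with probability $e^{-\Theta(\sqrt t)}$.

**Corollary 4.** If $G$ is infinite, has bounded degree and $p_c(G)<1$, then for every $\lambda>0$ we have $\mathbb P(|S_t|=\infty)\to1$ as $t\to\infty$. In particular $t_c(\lambda)<\infty$ on every quasi-transitive graph of superlinear growth. Hence both conjectures of [ADHS] mentioned above hold.

I do not treat epidemics with moving susceptible particles, or the analogue of Corollary 4 for the social network model.

**Methods.** Section 3 uses merging rounds, as in Borůvka's algorithm and in [BH]. Section 4 compresses possible infected sets using the perceptron argument and a tree packing, the latter as in Karger [K]. Sections 6 and 7 show that a finite infected set has a short and improbable certificate. They then replace certificates by closed edges, combining a Russo-formula interpolation in the spirit of [AG, DGRSY] with resampling in the spirit of Moser and Tardos [MT].

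## 2. Preliminaries

We work with the stationary models and put $m(x)=\rho\, d(x)$. A *path* is a possible trajectory $\omega=(\omega_0,\dots,\omega_t)$, and $R(\omega)$ is its range. The particles form a Poisson process $\xi$ of paths with intensity
$$\mu(\omega)=m(\omega_0)\prod_{s<t}P(\omega_s,\omega_{s+1}).$$
The planted frog has an independent path $\omega^*$. By reversibility $\mu(\omega_s=x)=m(x)$. Given $\omega_s=x$, the future and the reversed past are independent lazy walks from $x$.

The spectrum of $P$ lies in $[0,1]$. So $P^s(x,x)$ is nonincreasing in $s$, and $P^s(y,x)\le d(x)h_s$. We use the standard bounds [L, BPS]
$$h_s\le \frac C{\sqrt{s+1}}+\frac1{2|E|},\qquad d\,h_s\le\frac C{\sqrt{s+1}}+\frac1n\quad\text{for $d$-regular }G. \tag{1}$$
Here $1/|E|=0$ if $G$ is infinite.

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $\ell^2(m)$, and set
$$\mathcal E(\phi)=\langle\phi,(I-P)\phi\rangle=\frac\rho2\sum_{xy\in E}(\phi(x)-\phi(y))^2,\qquad \|\phi\|_t^2=\|\phi\|^2+t\,\mathcal E(\phi),$$
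$$\mathcal R=\mathcal R_t=(I+t(I-P))^{-1}=\frac1{t+1}\sum_{s\ge0}\Big(\frac t{t+1}\Big)^sP^s.$$
Summing in blocks of length $t+1$ gives
$$\mathcal R(x,x)\le \frac{2d(x)g_t}t,\qquad \sum_{s\le t}P^s(x,y)\le e(t+1)\mathcal R(x,y). \tag{2}$$
So on a finite graph the function $e_x=\mathcal R1_x/m(x)$ satisfies
$$\phi(x)=\langle e_x,\phi\rangle_t\ \text{ for all }\phi,\qquad \|e_x\|_t^2\le 2/k(t). \tag{3}$$

In Sections 3 and 4, constants are absolute and $k=k(t)\ge C\log n$.

## 3. Social connectivity

**Lemma 5.** Let $\Gamma$ be a set of paths and $\mathcal I\subset\{0,\dots,t-1\}$. For each $s\in\mathcal I$, let $B_s$ consist of either one loop $(x,x)$ or $\kappa$ oriented edges. Suppose that $\mu(\Gamma\mid(\omega_s,\omega_{s+1})=e)\ge a$ for all $s\in\mathcal I$ and $e\in B_s$. Then $\mu(\Gamma)\ge a^2k|\mathcal I|/(2t)$.

*Proof.* Let $b_s$ equal $1$ on the edges of $B_s$, or $\kappa/d(x)\le1$ on its loop, and zero elsewhere. Then $\sum_{x,y} d(x)P(x,y)b_s(x,y)=\kappa/2$. Put $N=\sum_{s\in\mathcal I}b_s(\omega_s,\omega_{s+1})$. We have
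$$\int N\,d\mu=\frac{\rho\kappa|\mathcal I|}2,\qquad \int_\Gamma N\,d\mu\ge a\int N\,d\mu,\qquad \int N^2d\mu\le(1+\kappa g_t)\int N\,d\mu.$$
The last bound uses the Markov property and $P^j(y,x)\le d(x)h_j$. Now apply Cauchy–Schwarz. ∎

**Proof of Theorem 1 for SC.** Split the walkers into two independent families of intensity $\mu/2$, called *carriers* and *connectors*. The set $\mathcal I_0=\{s:\min(s,t-1-s)\ge t/4\}$ has at least $t/5$ elements. Given the carriers, call $s\in\mathcal I_0$ *usable* if, for every $x$, each of the following walks meets a carrier with probability at least $1/2$:

- a walk run backwards in time from $(x,s)$;
- a walk run forwards in time from $(x,s+1)$.

Apply Lemma 5 with loops along a fixed trajectory of one of these walks. It shows that the trajectory misses all carriers with probability at most $e^{-k/16}$. By Markov's inequality, used twice, at least half of $\mathcal I_0$ is usable except with probability $8ne^{-k/16}$. Fix such carriers.

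Colour the carriers with two colours, using both. Let $\Gamma$ be the set of paths meeting carriers of both colours. For a usable $s$, let $\chi^-(x)$ be a colour that the backward walk from $(x,s)$ meets with probability at least $1/4$. Define $\chi^+(x)$ in the same way for the forward walk. At the position of a carrier we may choose that carrier's colour. So we can arrange that $\chi^-$ takes the first colour somewhere and $\chi^+$ takes the second somewhere.

Either $\chi^-(x)\ne\chi^+(x)$ for some $x$, or $\chi^-=\chi^+$ is nonconstant. In the second case at least $\kappa$ oriented edges $(x,y)$ have $\chi^-(x)\neq\chi^+(y)$. Lemma 5 with $a=1/16$ therefore gives $\mu(\Gamma)\ge ck$, for every colouring.

Split the connectors into $\lfloor ck/2\rfloor$ independent batches, each giving every such $\Gamma$ intensity at least one. Add the batches in turn. If the carriers currently form $N\ge2$ classes, the next batch joins any given class to another with probability at least $1/2$. So the expectation of $N-1$ contracts by a factor $3/4$ per batch. The carriers thus end in one class except with probability $Cm(V)e^{-ck}$.

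By Lemma 5, the expected number of connectors meeting no carrier is at most $m(V)e^{-k/4}$. Finally $g_t\le t+1$, so $m(V)\le\rho n^2\le 2kn^2$. Since $k\ge C\log n$, the errors sum to at most $Ce^{-ck}$. ∎

## 4. Susceptibility

For $S\subset V$ define
$$f_S=\frac1t\sum_{s<t}P^s1_S,\qquad W(S)=\sum_{x\in S}m(x)(1-f_S(x)).$$

**Lemma 6.** For every $w>0$ there is a family $\mathcal A_w$ of at most $n^{Cw/k}$ sets with the following property. If $W(S)\le w$ and $\min f_S\le0.3$, then some $A\in\mathcal A_w$ satisfies
$$\{f_S\ge0.7\}\subset A\subset\{f_S>0.3\}. \tag{4}$$
Moreover, every such $S$ has $W(S)\ge c\min(k,m(S))$.

*Proof.* Write $f=f_S$ and $W=W(S)$. We encode $A$ by at most $CW/k$ symbols from an alphabet of size $Cn$. If $\max f<0.7$, take $A=\emptyset$, encoded by the empty word. In this case $W\ge0.3\,m(S)$. Assume from now on that $\max f\ge0.7$.

Put $r(y)=t^{-1}\sum_{s<t}y^s$. For $y\in[0,1]$ we have $(1-r)^2\le1-r$ and $t(1-y)r^2\le1-y^t\le4(1-r)$. The last inequality follows by averaging $1-y^t\le(1-y^s)+(1-y^{t-s})$ over $0<s<t$. Since $W=\langle 1_S,(I-r(P))1_S\rangle$, the spectral theorem gives
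$$\|f-1_S\|^2\le W,\qquad t\,\mathcal E(f)\le4W. \tag{5}$$

Let $\psi$ be the piecewise linear function equal to $1$ on $[0.6,0.7]$ and to $0$ outside $(0.5,0.8)$. By (5), $\|\psi(f)\|_t^2\le CW$. Start with the residual $\psi(f)$. Whenever the residual has absolute value at least $1/2$ at some $x$, subtract $\pm(k/4)e_x$ with the matching sign. By (3), each step lowers the squared norm $\|\cdot\|_t^2$ by at least $k/8$. So the procedure stops within $CW/k$ steps.

Let $Z_+$ be the set where the sum of the subtracted terms is at least $1/2$. Define $Z_-$ in the same way from $\psi(1-f)$. Both sets are determined by the lists of steps, and
$$\{0.6\le f\le0.7\}\subset Z_+\subset\{f\ge\tfrac12\},\qquad \{0.3\le f\le0.4\}\subset Z_-\subset\{f<\tfrac12\}.$$

Call an edge *steep* if $f$ changes by more than $0.1$ across it. By (5) there are at most $CW/(\rho t)\le C\kappa W/k$ steep edges. A $2\kappa$-edge-connected multigraph has $\kappa$ edge-disjoint spanning trees [NW]. Doubling the edges of $G$, we may thus fix in advance $\kappa$ spanning trees that together use each edge at most twice. One of them, $\mathcal T$, has at most $CW/k$ steep edges. Add each endpoint of these edges to $Z_+$ if $f\ge1/2$ there, and to $Z_-$ otherwise.

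Now every path in $\mathcal T$ from $\{f\ge0.7\}$ to $\{f<1/2\}$ meets $Z_+$ before its end. Likewise every path in $\mathcal T$ from $\{f\le0.3\}$ to $\{f\ge1/2\}$ meets $Z_-$ before its end. Let $A$ be the set of vertices whose nearest point of $Z_+\cup Z_-$ in $\mathcal T$ lies in $Z_+$, with ties broken by a fixed order. Then (4) holds.

Since $Z_+\neq\emptyset$, at least one step or steep edge was recorded. Hence $W\ge ck$, and we can afford one more symbol to name $\mathcal T$. ∎

**Proof of Theorem 1 for Sus.** Explore $S=S_t$, starting from $R(\omega^*)$. Repeatedly choose an unprocessed vertex of the current set. Reveal its frogs at independent uniform moments during one unit of exploration time, adding each range as it appears.

Let $Y(\omega)\in[0,1]$ be a predictable score. Let $\Sigma$ be the total score of the revealed frogs and $\hat\Sigma$ its compensator. Since $1-e^{-y}\ge y/2$ on $[0,1]$, the exponential martingale of a Poisson process gives
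$$\mathbb P(\Sigma\le a,\ \hat\Sigma\ge b)\le e^{a-b/2}. \tag{6}$$

*Step 1: vertices surrounded by infection are infected.* Fix $v$ and take $Y=1\{v\in R(\omega)\}$. A walk from $x$ hits $v$ with probability at least $\sum_{s<t}P^s(x,v)/(d(v)g_t)$. By reversibility, $\hat\Sigma\ge kf_S(v)$. If $v\notin S$ then $\Sigma=0$. So, except with probability $ne^{-0.15k}$,
$$\{f_S>0.3\}\subset S. \tag{7}$$

*Step 2: the infection cannot stop near a prescribed set.* Call a time $s<t$ *fresh* for $\omega$ if $\omega$ visits $\omega_s$ at most $2d(\omega_s)g_t$ times during $[s,t]$. Given the path up to time $s$, this has probability at least $1/2$. Each vertex $y$ accounts for at most $2d(y)g_t$ fresh times.

Fix $A$ and $w$. Let $Y(\omega)$ be $1/t$ times the number of fresh times at which $\omega$ is outside both $A$ and the current explored set. A frog with score $Y$ adds mass at least $kY/2$ to $S\setminus A$. Hence $\Sigma\le2m(S\setminus A)/k$. If $A\subset S$, then $\hat\Sigma\ge W(S)/2$. By (6),
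$$\mathbb P\big(A\subset S,\ m(S\setminus A)\le4w,\ W(S)\ge w/2\big)\le e^{8w/k-w/8}\le e^{-w/10}. \tag{8}$$

*Step 3: the planted frog.* We claim that $m(R(\omega^*))\ge\sqrt k/8$ except with probability $e^{-c\sqrt k}$. If $t<\sqrt k$, then already $m(o)\ge\rho/g_t\ge k/t\ge\sqrt k$.

Otherwise take at least $\sqrt k/4$ disjoint stretches of $\ell=\lceil t/\sqrt k\rceil$ consecutive times, and define freshness within each stretch. Given the past, a stretch has at least $\ell/4$ fresh times with probability at least $1/3$. Its range then has mass at least $k\ell/(8t)$. This proves the claim.

*Conclusion.* Suppose that (7) and the claim hold but $S\ne V$. Then $\min f_S\le0.3$, so $W(S)\ge c\sqrt k$ by Lemma 6. Choose a power of two $w$ with $w/2<W(S)\le w$, and choose $A\in\mathcal A_w$ satisfying (4). Then $A\subset S$ and $m(S\setminus A)\le W(S)/0.3\le4w$. By (8), this situation has probability at most
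$$\sum_{w=2^j\ge c\sqrt k}n^{Cw/k}e^{-w/10}\le Ce^{-c'\sqrt k}.\qquad∎$$

## 5. Proof of Corollary 2

By (1), $k(t)\ge c\rho\min(\sqrt t,|E|)$. For a $d$-regular graph with $\rho=\lambda/d$, it gives $k(t)\ge c\lambda\min(\sqrt t,\,n,\,t\kappa/d)$. Theorem 1 now yields (a) and (b).

Let $G$ be vertex-transitive and $\rho=\lambda/d$. Then $\kappa=d$ [M], so $k(t)=\lambda t/(\nu_t+1)$, where $\nu_t=\sum_{s\le t}P^s(o,o)$. We claim that for all integers $J,t\ge1$,
$$k(J^2t)\ge c\min(Jk(t),\lambda n). \tag{9}$$

Put $t'=J^2t$ and $\phi=\mathcal R_{t'}(\cdot,o)/\mathcal R_{t'}(o,o)$. Then $\phi(o)=1$, and $\|\phi\|_{t'}^2=\lambda/\mathcal R_{t'}(o,o)\le Ck(t')$ by (2). If $\min\phi\ge1/2$, then $\|\phi\|^2\ge\lambda n/4$ and (9) follows.

Otherwise split $[1/2,1]$ into $J$ equal intervals. Let $\phi_j$ be $\phi$ clipped to the $j$th interval and rescaled to $[0,1]$, and let $\psi_j=\min(\phi_j,1-\phi_j)$. Either $\psi_j\ge1/3$ somewhere, or $\phi_j$ changes by at least $1/3$ across $\kappa$ edges. Using (3) in the first case, we get in both cases
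$$\|\psi_j\|^2+t\,\mathcal E(\phi_j)\ge ck(t).$$
Also $\sum_j\|\psi_j\|^2\le\|\phi\|^2$ and $\sum_j\mathcal E(\phi_j)\le4J^2\mathcal E(\phi)$. Summing over $j$ proves (9).

Let $X$ be $\mathrm{SC}$ or $\mathrm{Sus}$, and let constants depend on $\lambda$. For large $n$ and $J\ge C$, Theorem 1 and (9) give
$$\mathbb P(X>J^2t_*)\le C\exp\big(-c\sqrt{\min(J\log n,n)}\big).$$
Also $\mathbb EX^2\le n^C$, because $\mathrm{Sus}$ is at most the cover time of the planted frog and $\mathrm{SC}$ is at most the largest pairwise meeting time. This gives the upper bounds in (c), including those in expectation.

For the lower bounds, [BH, Theorem 2] and [H, Theorem 3] state that with high probability
$$\mathrm{SC}+1\ge\min\Big\{t\ge1:32t>\log n\sum_{s\le t}P^{2s}(o,o)\Big\},$$
$$\mathrm{Sus}\ge\min\Big\{t:4\lambda t\ge\log n\sum_{s\le t}(2P-I)^s(o,o)\Big\}.$$
Both return sums are comparable to $\nu_t$ by the spectral theorem. So $k\ge c\log n$ at both of these times. By (9), both times are at least $ct_*$. ∎

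## 6. Certificates for a finite infected set

We now prove Theorem 3. Take $\rho=\lambda/\Delta$. Constants may depend on $\lambda$ and $\Delta$, and $t$ is large.

If $|V|\le t^{1/3}$, the cover time has mean $O(t^{2/3})$, so the planted frog covers $V$ with probability $1-o(1)$. We may therefore assume $|V|>t^{1/3}$. Then $g_t\le Ct^{2/3}$ by (1). Set
$$K=\lceil t^{1/2}\rceil,\qquad L=\lceil t^{1/4}\rceil,\qquad \tau=\lfloor t/2\rfloor.$$
The sum of squared local times of a $t$-step walk has mean at most $Ctg_t$. By Cauchy–Schwarz,
$$\mathbb E[\text{time the walk spends at its $L$ most visited vertices}]\le\sqrt{CLtg_t}=o(t). \tag{10}$$

Multiplicities are irrelevant from now on. We regard $\xi$ as a random set that contains each path $\omega$ independently with probability $1-e^{-\mu(\omega)}$. The edge boundary $\partial A$ is oriented away from $A$.

### Definition and construction

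A *certificate* $\gamma=(F,\mathcal W)$ consists of a finite set $F$ of oriented edges and a finite set $\mathcal W$ of paths. These are its *marks*. We write $|\gamma|$ for their number and $V(\gamma)$ for the set of their vertices.

The certificate is *valid* for $\xi$ if $\mathcal W\subset\xi$ and there are finite sets $A\subset S\subsetneq V$ such that, with $T=\bigcup_{\omega\in\mathcal W}R(\omega)\setminus A$, the following hold.

- **(V1)** $A$ minimizes $K|\partial A|+|S\setminus A|$ among subsets of $S$. Also $F\subset\partial A$ and $T\subset S$.
- **(V2)** There are pairwise disjoint $L$-element sets $T_\omega\subset R(\omega)\setminus A$, for $\omega\in\mathcal W$.
- **(V3)** Let $\omega\in\xi$ meet $V(\gamma)$. Then $\omega$ crosses no edge of $\partial A\setminus F$ in either direction. If it starts in $A\cup T$, it stays in $S$ and visits fewer than $L$ vertices outside $A\cup T$.

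**Construction.** Suppose a finite set $S\subsetneq V$ contains the range of every path of $\xi$ starting in it. Choose $A$ as in (V1) and put $F=\partial A$. While some path of $\xi$ starts in $S$ and visits at least $L$ vertices outside the current $A\cup T$, add it to $\mathcal W$. The result is a valid certificate.

Two marks are *$\xi$-adjacent* if they share a vertex or some path of $\xi$ meets both. This defines the $\xi$-components of a certificate. We use two properties.

- **(P1)** Suppose $\gamma$ is valid for $\xi$, $\mathcal W\subset\tilde\xi$, and every path of $\tilde\xi$ meeting $V(\gamma)$ belongs to $\xi$. Then $\gamma$ is valid for $\tilde\xi$. In particular, validity depends only on the paths meeting $V(\gamma)$.
- **(P2)** A union of $\xi$-components of a valid certificate is valid.

Both hold with the same $A$ and $S$. For (P2), note that a path of $\xi$ meeting a retained mark meets no discarded mark.

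### Certificates are improbable

**Lemma 7.** There is $c_0>0$ such that for each certificate $\gamma$ there is a decreasing event $\mathcal V_\gamma$ that holds whenever $\gamma$ is valid and satisfies
$$\mathbb P(\mathcal V_\gamma)\le e^{-c_0(K|F|+L|\mathcal W|)}.$$

*Proof.* We may assume that $\gamma$ is valid for some $\xi$, with witnesses $A,S$. We find a set of paths of large intensity that $\xi$ must avoid. It will be determined by $\gamma$ and a small auxiliary set $H$.

*Step 1: forbidden paths.* A *lift* of a walk assigns an integer level to each time. The level rises by one when the walk crosses an edge of $F$ forwards, falls by one when it crosses backwards, and otherwise stays constant.

By (V3), for $\omega\in\xi$ meeting $V(\gamma)$, every lift has the form
$$\text{level at time }s=1\{\omega_s\notin A\}+i \tag{11}$$
for a constant $i$. Together with (V2), this shows that $T$ consists of the vertices that paths of $\mathcal W$ visit at their top level. So $T$ is determined by $\gamma$.

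Call a state $(x,j)\in V\times\mathbb Z$ *inner* if $j\le0$, or if $j=1$ and $x\in T$. Call it *outer* otherwise. Given $H\subset V$, a lifted walk *escapes* if at least one of the following holds:

- it visits at least $L$ distinct vertices in outer states;
- it visits $H$ and it visits a level $\ge1$, in either order.

Let $\Gamma_H$ be the set of paths having a lift that starts in an inner state and escapes. This set depends only on $\gamma$ and $H$, and it increases with $H$. Each of its paths crosses $F$ or starts in $T$, and so meets $V(\gamma)$.

If $H\cap S=\emptyset$, then $\xi\cap\Gamma_H=\emptyset$. Indeed, suppose $\omega\in\xi$ has such a lift. It reaches a level $\ge1$, so $i\ge0$ in (11). It starts in an inner state, so $i=0$ and $\omega_0\in A\cup T$. Its outer states are then exactly its visits outside $A\cup T$. Either way of escaping contradicts (V3).

*Step 2: two estimates.* Let $\theta_H(z)$ be the probability that a $\tau$-step lifted lazy walk from the state $z$ escapes. A walk that does not escape spends its outer time at fewer than $L$ vertices. So (10) implies the following.

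$(\ast)$ If $\theta_H(z)<1/2$, then with probability at least $1/3$ the walk from $z$ does not escape and is in an inner state at an independent uniform time $s\in\{0,\dots,\tau-1\}$.

A *walker through $x$* is obtained by choosing such a time $s$ and then sampling $\omega$ from $\mu(\cdot\mid\omega_s=x)$. Let $\nu\ge0$ be a nonzero, finitely supported function on $V$. Suppose that a walker through any point of its support lies in a set $\Gamma$ with probability at least $1/(12\Delta)$. For $N=\sum_{s<\tau}\nu(\omega_s)$ we have $\int_\Gamma N\,d\mu\ge ct\sum_x\nu(x)$. By (2), $\int N^2d\mu\le Ct^2\langle\nu,\mathcal R\nu\rangle$. Hence
$$\mu(\Gamma)\ge c\,\frac{(\sum_x\nu(x))^2}{\langle\nu,\mathcal R\nu\rangle}. \tag{12}$$

*Step 3: routes.* Join a source to each vertex of $S$ with capacity one. Give each edge of $G$ capacity $K$, and treat $V\setminus S$ as the sink. By (V1), $A$ defines a minimum cut.

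Decompose an integral acyclic maximum flow into *routes*. These start at distinct vertices of $S$, end outside $S$, and together use each edge at most $K$ times. The minimum cut is saturated, and each route crosses it exactly once. So every vertex of $S\setminus A$ starts a route that avoids $A$. Every edge of $\partial A$ lies on $K$ routes, each starting in $A$ and crossing $\partial A$ only there.

Keep the routes that start in $T$ or cross $F$. There are at least $K|F|+L|\mathcal W|$ of them. Each has a lift from an inner state to a state $(v,1)$ with $v\notin S$.

*Step 4: choosing $H$.* Start with $H=\emptyset$. While some route ends at a vertex $v$ with $\theta_H(v,1)<1/2$, add $v$ to $H$.

At such a step, let $\Gamma^v$ be the set of paths in $\Gamma_{H\cup\{v\}}$ that during $[0,\tau]$ visit $v$ and avoid the old $H$. A walk from $(v,1)$ that does not escape avoids $H$. Apply $(\ast)$ to the past of a walker through $v$, and $\theta_H(v,1)<1/2$ to its future. The walker then lies in $\Gamma^v$ with probability at least $1/6$. By (12) and (2),
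$$\mu(\Gamma^v)\ge ct/g_t\ge L.$$

The sets $\Gamma^v$ are disjoint, so the final $H$ satisfies $\mu(\Gamma_H)\ge L|H|$. Moreover $H\subset Y_\gamma$, where
$$Y_\gamma=\{v:\ \mu(\omega\text{ meets both $v$ and }V(\gamma))\ge1\},\qquad |Y_\gamma|\le Ct^3|\gamma|.$$

*Step 5: each route contributes.* Now $\theta_H\ge1/2$ at the end of every lifted route. If this also holds at its start $x$, then the paths from $x$ contribute at least $m(x)/2$ to $\mu(\Gamma_H)$. These starting points are distinct.

Each of the other routes, say $r$ in number, has a step $z\to z'$ with $\theta_H(z)<1/2\le\theta_H(z')$. Let $x_i$ be the vertex of $z$ on the $i$th such route. By $(\ast)$, a walker through $x_i$ lies in $\Gamma_H$ with probability at least $\frac13\cdot\frac1{2\Delta}\cdot\frac12$.

Compare each $x_i$ with the start of its route. For every $\phi\in\ell^2$ this gives
$$\sum_i\phi(x_i)^2\le\sum_x\phi(x)^2+K\sum_{xy\in E}|\phi(x)^2-\phi(y)^2|\le C\|\phi\|_t^2.$$
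Take $\nu=\sum_i1_{x_i}$ and $\phi=\mathcal R\nu$. Then $\|\phi\|_t^2=\langle\nu,\phi\rangle\le C\sqrt r\,\|\phi\|_t$, so $\langle\nu,\mathcal R\nu\rangle\le Cr$. By (12), $\mu(\Gamma_H)\ge cr$. Combining the bounds,
$$\mu(\Gamma_H)\ge\tfrac12L|H|+c(K|F|+L|\mathcal W|). \tag{13}$$

Let $\mathcal V_\gamma$ be the event that $\xi\cap\Gamma_H=\emptyset$ for some $H\subset Y_\gamma$ satisfying (13). It is decreasing and is implied by validity. Its probability is at most
$$(1+e^{-L/2})^{|Y_\gamma|}e^{-c(K|F|+L|\mathcal W|)}.$$
The first factor is at most $e^{|\gamma|}$, which proves the lemma. ∎

### Summing over connected certificates

Let $\xi'$ be an independent copy of $\xi$. Let $\bar\gamma$ be the union of $V(\gamma)$ and the ranges of all paths of $\xi$ meeting $V(\gamma)$. For nonempty $\gamma$ and finite $U\subset V$ put
$$w(\gamma,U)=\mathbb P\big(\gamma\text{ is valid for }\xi,\ \gamma\text{ is $(\xi\cup\xi')$-connected},\ \bar\gamma=U\big).$$
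Set $\beta=1+t^{-4}$ and $q=e^{-c_0K/2}$, and write $F_\gamma$ for the edge set of $\gamma$.

**Lemma 8.** For every $x\in V$,
$$\sum_{\gamma}\sum_{U\ni x}w(\gamma,U)\,|V(\gamma)|\,\beta^{|U|}(2/q)^{|F_\gamma|}\le t^{-5}.$$

*Proof.* Fix $j=|\gamma|$. Let $Q_\gamma$ be the increasing event that $\mathcal W\subset\xi$, that $\gamma$ is $(\xi\cup\xi')$-connected and that $x\in\bar\gamma$. By Harris' inequality,
$$\sum_{U\ni x}w(\gamma,U)\beta^{|U|}\le\mathbb P(\mathcal V_\gamma)\,\mathbb E[1_{Q_\gamma}\beta^{|\bar\gamma|}].$$

On $Q_\gamma$ there is a set $\mathcal X\subset\xi\cup\xi'$ of at most $j$ further paths such that $\{x\}$, the marks and $\mathcal X$ have a connected intersection graph. For fixed $\mathcal X$, the event $\mathcal W\cup\mathcal X\subset\xi\cup\xi'$ has probability at most $\prod_{\omega\in\mathcal W\cup\mathcal X}2\mu(\omega)$. Given this event, $|\bar\gamma|\le(t+1)(2j+N)$, where $N$ is dominated by a $\mathrm{Poisson}(Ct^2j)$ variable. So the conditional mean of $\beta^{|\bar\gamma|}$ is at most $e^j$.

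Give oriented edges weight one and paths weight $2\mu(\omega)$. Each object meets objects of total weight at most $M=Ct^2$. By Cayley's formula, the families of $i$ objects connected to $x$ have total product weight at most $(i+1)^{i-1}M^i/i!\le(eM)^i$. There are at most $2^i$ ways to choose which objects are marks. Therefore
$$\sum_{|\gamma|=j}\mathbb E[1_{Q_\gamma}\beta^{|\bar\gamma|}]\le e^j\sum_{i\le2j}(2eM)^i\le t^{5j}.$$

Lemma 7 gives $\mathbb P(\mathcal V_\gamma)(2/q)^{|F_\gamma|}\le e^{-c_0Lj}$. The required sum is thus at most $\sum_{j\ge1}j(t+1)t^{5j}e^{-c_0Lj}\le t^{-5}$. ∎

## 7. From certificates to percolation

A union bound over cutsets would need a Peierls estimate for $G$, which we do not assume. The next proposition avoids this. Let $\eta_q$ contain each edge independently with probability $q$. Orientations are ignored when $F_\gamma$ is viewed as a subset of $E$.

**Proposition 9.** For every increasing family $\mathcal U$ of edge sets generated by finite sets,
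$$\mathbb P(\text{some valid $\gamma$ has }F_\gamma\in\mathcal U)\le\mathbb P(\eta_q\in\mathcal U).$$

*Proof.* By monotone convergence, we may restrict all certificates to have $V(\gamma)\subset\Lambda$ for a fixed finite $\Lambda$. All vertex sets below lie in the $t$-neighbourhood of $\Lambda$.

*Step 1: interpolation.* Fix $a\in[0,1]$. Let $Z$ contain each vertex of $\Lambda$ with probability $a$. Let $\eta$ contain each edge inside $\Lambda$ with probability $q(1+a)/2$. All choices are independent of each other and of $\xi$.

A *candidate* is a valid certificate $\gamma$, possibly empty, with $F_\gamma\cup\eta\in\mathcal U$. A *solution* is a candidate with $V(\gamma)\cap Z=\emptyset$. Let $\Phi(a)$ be the probability that a solution exists. Then $\Phi(0)$ bounds the left side of the proposition, and $\Phi(1)\le\mathbb P(\eta_q\in\mathcal U)$. Russo's formula gives
$$\Phi'(a)=\frac q2\sum_e\mathrm{piv}(e)-\sum_v\mathrm{piv}(v),$$
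where $\mathrm{piv}$ is the probability that the coordinate of $\eta$ or $Z$ is pivotal. It suffices to prove $\Phi'\ge0$.

Say that $\gamma$ meets $B$ if $V(\gamma)$ does. Define three probabilities.

- $\mathsf I(F)$: there is no solution, but there would be one after adding $F$ to $\eta$.
- $\mathsf D(B)$: there is a solution, and every solution meets $B$.
- $\mathsf J(v,B)$: some candidate meets $v$ and avoids $Z\setminus\{v\}$, and every solution meets $B$.

Directly from the definitions, $\mathsf D(\emptyset)=0$ and
$$\mathrm{piv}(v)\le\mathsf J(v,\{v\}),\qquad \mathsf D(B)\le\mathsf D(B\setminus\{v\})+\mathsf J(v,B). \tag{14}$$
Each edge is in $\eta$ with probability at least $q/2$. Adding the edges of $F$ one at a time therefore gives
$$\mathsf I(F)\le(2/q)^{|F|-1}\sum_{e\in F}\mathrm{piv}(e). \tag{15}$$

*Step 2: resampling.* Write $\sum^{v}$ for a sum over pairs $(\gamma,U)$ with $v\in V(\gamma)\subset U$. We claim that
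$$\mathsf J(v,B)\le{\sum}^{v}\,w(\gamma,U)\big[\mathsf I(F_\gamma)+\mathsf D(B\cup U)\big]. \tag{16}$$

On the event defining $\mathsf J(v,B)$, choose a candidate $\mathcal C$ that meets $v$ and avoids $Z\setminus\{v\}$, as a function of $(\xi,\eta,Z)$. Consider its $(\xi\cup\xi')$-component meeting $v$. Any possible value $\gamma$ of this component is a union of $\xi$-components of $\mathcal C$. Thus $\gamma$ and $\mathcal C\setminus\gamma$ are valid by (P2), and $\mathcal C\setminus\gamma$ avoids $Z$. Let $O$ be the set of all paths meeting both $\gamma$ and $\mathcal C\setminus\gamma$. Then $\xi\cap O=\emptyset$.

The component equals $\gamma$ exactly when $\gamma$ is $(\xi\cup\xi')$-connected and $\xi'\cap O=\emptyset$. Given $(\xi,\eta,Z)$, the first condition is increasing in $\xi'$ and the second is decreasing. By Harris' inequality, the probability can only grow if we replace the second condition by $\xi''\cap O=\emptyset$, where $\xi''$ is a third independent copy.

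Make this replacement, and fix $\gamma$ and $U=\bar\gamma$. Let $\tilde\xi$ agree with $\xi''$ on the paths meeting $\gamma$ and with $\xi$ on all other paths. Then $\tilde\xi$ and $\xi$ agree on every path meeting $\mathcal C\setminus\gamma$. So $\mathcal C\setminus\gamma$ is valid for $\tilde\xi$. There are two cases.

- If $(\tilde\xi,\eta,Z)$ has no solution, it satisfies the event defining $\mathsf I(F_\gamma)$, as witnessed by $\mathcal C\setminus\gamma$.
- Suppose it has a solution. If a solution avoids $U$, then its marked paths avoid $\gamma$ and so belong to $\xi$. Every path of $\xi$ meeting that solution avoids $\gamma$, by the definition of $U$, and so belongs to $\tilde\xi$. By (P1) it is a solution for $\xi$ too, and hence meets $B$. Thus $(\tilde\xi,\eta,Z)$ satisfies the event defining $\mathsf D(B\cup U)$.

For fixed $(\gamma,U)$, the triple $(\tilde\xi,\eta,Z)$ has the same law as $(\xi,\eta,Z)$. It is independent of $\xi'$ and of the restriction of $\xi$ to paths meeting $\gamma$. These determine the event defining $w(\gamma,U)$. Summing over $(\gamma,U)$ proves (16).

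*Step 3: solving the recursion.* Write $u(B)=\sum_{x\in B}u(x)$, and consider the linear system
$$u(v)={\sum}^{v}\,w(\gamma,U)\big[\mathsf I(F_\gamma)+\beta^{|U|}u(U)\big].$$
By Lemma 8 its linear part has $\ell^1$ operator norm at most $t^{-5}$. So it has a nonnegative solution. By (15) and Lemma 8,
$$\sum_vu(v)\le2\sum_{\gamma,U}|V(\gamma)|\,w(\gamma,U)\,\mathsf I(F_\gamma)\le qt^{-5}\sum_e\mathrm{piv}(e). \tag{17}$$

We show that $\mathsf D(B)\le\beta^{|B|}u(B)$ for all $B$. Otherwise
$$\delta=\max_B\big(\beta^{-|B|}\mathsf D(B)-u(B)\big)$$
is positive and is attained at a nonempty $B$. Pick $v\in B$. In (16) we have $|B\cup U|\le|B|-1+|U|$. So (14), (16) and the equation for $u(v)$ give
$$\beta^{|B|}(u(B)+\delta)=\mathsf D(B)\le\beta^{|B|-1}(u(B)+\delta)\Big(1+{\sum}^{v}\,w(\gamma,U)\beta^{|U|}\Big).$$
By Lemma 8 this implies $\beta\le1+t^{-5}$, a contradiction.

Now (14) and (16) with $B=\{v\}$ give $\mathrm{piv}(v)\le u(v)$. By (17), $\Phi'\ge0$. ∎

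**Proof of Theorem 3.** By (10), $|R(\omega^*)|\ge L$ with probability $1-o(1)$. Suppose this holds and $S=S_t\in\mathcal D$. Choose a minimizer $A$ as in (V1).

*Case 1: $A\cap R(\omega^*)=\emptyset$.* Run the construction of Section 6 for $\xi\cup\{\omega^*\}$, adding $\omega^*$ first. By (P2), $\omega^*$ is a mark of a certificate that is connected and valid for $\xi\cup\{\omega^*\}$.

For a fixed path $\omega$ from $o$, the set $\xi\cup\{\omega\}$ has the law of $\xi$ given $\omega\in\xi$. Also $\mathbb P(\omega^*=\omega)\le C\,\mathbb P(\omega\in\xi)$. A valid certificate has at most $|V(\gamma)|$ marked paths, by (V2). So this case has probability at most
$$C\sum_\gamma\sum_{U\ni o}|V(\gamma)|\,w(\gamma,U)\le Ct^{-5}.$$

*Case 2: $A$ meets $R(\omega^*)$.* Condition on $\omega^*$. Let $\mathcal U$ consist of the edge sets that contain $\partial A'$ for some $A'\in\mathcal D$ meeting $R(\omega^*)$. The construction gives a valid certificate with $F=\partial A\in\mathcal U$. By Proposition 9, this case has probability at most $\mathbb P(\eta_q\in\mathcal U)$.

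View $\eta_q$ as the set of closed edges of percolation with parameter $1-q$. If $\eta_q\in\mathcal U$ and $\omega^*$ crosses no closed edge, then $\mathcal K_o\subset A'$, so $\mathcal K_o\in\mathcal D$. Hence
$$\mathbb P(\eta_q\in\mathcal U)\le\mathbb P_{1-q}(\mathcal K_o\in\mathcal D)+tq.$$

All error terms tend to zero uniformly in $G$, $o$ and $\mathcal D$, and $q\le e^{-c\sqrt t}$. ∎

**Proof of Corollary 4.** Take $\mathcal D$ to be the family of all finite sets. Fix $p_0\in(p_c,1)$. A large ball around $o$ is joined to infinity at $p_0$ with probability close to one, and all its edges are open with probability tending to one as $p\to1$. So $\mathbb P_p(|\mathcal K_o|<\infty)\to0$ as $p\to1$, and Theorem 3 gives the first assertion.

The model of [ADHS] runs in continuous time and has no planted frog. With lifespan $2t$, each frog makes at least $t$ jumps with probability at least $1/2$, independently of its jump chain. Split these frogs into two independent Poisson families. With positive probability the first has a frog at $o$, which serves as the planted frog for the second. Hence $t_c(\lambda)<\infty$.

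Quasi-transitive graphs of superlinear growth have $p_c<1$ [DGRSY]. The other parts of the phase transition conjecture, namely $t_c>0$ and $0<\lambda_c<\infty$ for the critical density $\lambda_c(t)$, are proved in [ADHS]. Finally, [MK, Theorem A] shows that on transitive graphs of superlinear growth, finiteness of $t_c$ at every density implies that both critical curves are continuous and strictly decreasing. ∎

## References

- [ADHS] O. Angel, D. de la Riva, J. Hermon, Y. Shi, *Existence and sharpness of the phase transition for the frog model on transitive graphs*, arXiv:2512.06640.
- [AG] M. Aizenman, G. Grimmett, *Strict monotonicity for critical points in percolation and ferromagnetic models*, J. Stat. Phys. 63 (1991).
- [AMP] O. Alves, F. Machado, S. Popov, *Phase transition for the frog model*, Electron. J. Probab. 7 (2002).
- [BFHM] I. Benjamini, L. R. Fontes, J. Hermon, F. Machado, *On an epidemic model on finite graphs*, Ann. Appl. Probab. 30 (2020).
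- [BH] I. Benjamini, J. Hermon, *Rapid social connectivity*, Electron. J. Probab. 24 (2019).
- [BPS] L. Boczkowski, Y. Peres, P. Sousi, *Sensitivity of mixing times in Eulerian digraphs*, SIAM J. Discrete Math. 32 (2018).
- [DGRSY] H. Duminil-Copin, S. Goswami, A. Raoufi, F. Severo, A. Yadin, *Existence of phase transition for percolation using the Gaussian free field*, Duke Math. J. 169 (2020).
- [H] J. Hermon, *Frogs on trees?*, Electron. J. Probab. 23 (2018).
- [K] D. Karger, *Minimum cuts in near-linear time*, J. ACM 47 (2000).
- [L] R. Lyons, *Asymptotic enumeration of spanning trees*, Combin. Probab. Comput. 14 (2005).
- [M] W. Mader, *Minimale n-fach kantenzusammenhängende Graphen*, Math. Ann. 191 (1971).
- [MK] C. Mönch, A. Klippel, *Critical-curve regularity for finite-lifespan frog models via local-to-global comparisons*, arXiv:2609.29699.
- [MT] R. Moser, G. Tardos, *A constructive proof of the general Lovász local lemma*, J. ACM 57 (2010).
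- [NW] C. St. J. A. Nash-Williams, *Edge-disjoint spanning trees of finite graphs*, J. London Math. Soc. 36 (1961).
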